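\documentclass[12pt,a4paper]{article}
\usepackage[compress,sort]{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{microtype}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ntr}{\overline{\mathrm{tr}}\,}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}

\vspace*{2cm}

\begin{center}
{\Large \bf Jet vetoing and Coulomb gluons to all orders}

\vspace*{2cm}

{\bf Abstract}
\end{center}

\begin{quote}
We study the gaps between jets cross section in transverse-momentum-ordered soft gluon evolution, with exact colour and with any number of emissions and Coulomb exchanges. We show that it is the average of a bounded quantity over a classical random walk. This resums Sudakov, non-global and super-leading logarithms together, with a Monte Carlo variance of at most one. We then use the walk to bound the Coulomb series for every bounded observable. Finally, we determine the sum of all Coulomb and super-leading terms in the limit $\alpha_s\to0$ at fixed $\alpha_s\ln(Q/Q_0)$. Up to $O(\alpha_s)$, their effect on the gap fraction in QCD $2\to2$ scattering is reproduced by deleting the Coulomb phases and adding a colour singlet pair of gluons along the beams, with an explicit probability of order $\alpha_s\ln(1/\alpha_s)$.
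\end{quote}

\end{titlepage}

\section{Introduction}
\label{sec:introduction}

At the Large Hadron Collider, a veto on radiation in the rapidity interval between two hard jets is used both to select particular colour flows and to test our description of quantum chromodynamics (QCD). When the veto scale $Q_0$ is far below the hard scale $Q$, three kinds of large term in $L=\ln(Q/Q_0)$ appear. Emission from the hard partons into the gap gives Sudakov logarithms \cite{Oderda,FKM}. Emission from gluons that are themselves outside the gap gives non-global logarithms \cite{DS,BMS}. Coulomb (Glauber) gluons spoil the cancellation of radiation collinear to the beams and give super-leading logarithms, starting at $\alpha_s^4L^5$ \cite{FKS1,FKS2}.

Schofield and Seymour \cite{SS} asked how much of this physics a probabilistic simulation describes. They found that the random choice of colour partner in Herwig++ distorted the gap fraction, and corrected the shower so that it follows the Sudakov resummation for a large number of colours $N_c$. They left open the colour mixing, driven mainly by Coulomb gluons, that feeds singlet exchange across the gap.

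There has since been progress along three lines. First, Weigert \cite{Weigert} and Hatta and Ueda \cite{HU1,HU2} resummed non-global logarithms at $N_c=3$ by a random walk of Wilson lines. Coulomb gluons are omitted there, and this is regarded as a limitation of the method \cite{HU2,VBF}. Second, amplitude evolution can include Coulomb gluons, within an expansion in colour \cite{AM,NS,CV1,CV2} or in the number of real emissions \cite{Charg}. Third, the super-leading logarithms have been resummed in effective field theory \cite{BNS,BNSS}. This has been extended to any number of Coulomb exchanges, and the asymptotic behaviour of the series is known \cite{Boer}, but only one wide-angle soft gluon is kept. The recent Monte Carlo resummation of Ref.~\cite{Schalch} has one wide-angle gluon, two Coulomb exchanges and the first non-vanishing order in $1/N_c$. Ref.~\cite{VBF} combines separate resummations of non-global and super-leading logarithms by adding or multiplying them, and leaves the mixed terms as an open problem.

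In this paper we treat the evolution without any of these truncations. We show that the random walk does accommodate Coulomb gluons exactly, once the two incoming Wilson lines are replaced by a single unitary matrix on their joint colour space. The walk also gives analytical control. For $\alpha_s\to0$ at fixed $\alpha_sL$, we prove that the gap fraction is
\begin{equation}
\label{eq:intro}
\Sigma=(1-p)\,\Sigma_0+p\,\Sigma_0^{gg}+O(\alpha_s),
\qquad
p=\frac{2\pi C_1C_2}{N_c(N_c^2-1)}\,\alpha_s\ln\frac1{\alpha_s}.
\end{equation}
Here $C_{1,2}$ are the Casimirs of the incoming partons, $\Sigma_0$ is the full-colour gap fraction without Coulomb gluons, and $\Sigma_0^{gg}$ is the same with an extra singlet pair of gluons along the beams. The term of first order in the veto agrees with Refs.~\cite{Boer,Schalch}. To our knowledge the remaining orders, and the exact random walk, are new.

We define the evolution in section two and review the existing random walk in section three. Coulomb gluons are added to it in section four, and section five draws the analytical consequences. The results are collected and compared with earlier work in section six, and section seven concludes. The appendices contain three estimates and the steps of the algorithm.

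\section{Gaps between jets -- Analytical}
\label{sec:analytical}

Consider a hard process with $n$ massless partons, of which 1 and 2 are incoming. For dijets $n=4$. We work at fixed kinematics and suppress the PDFs. The colour charge of parton $i$ is $T_i^a$, the fundamental generators are $t^a$, and
\begin{equation}
G=T_1\cdot T_2,\qquad d_A=N_c^2-1 .
\end{equation}
The hard matrix H is a positive operator of unit trace on the colour singlet states. Cross sections are linear in H, so in derivations we take $\mathrm H=|M\rangle\langle M|$. We call H real if its components in the colour flow representation are real, as they are for Born-level QCD $2\to2$ scattering. It is then a mixture of real vectors $M$.

We label scales by
\begin{equation}
\tau(k_t)=\frac2\pi\int_{Q_0}^{k_t}\frac{dk}{k}\,\alpha_s(k),\qquad \xi=\tau(Q).
\end{equation}
The analytical benchmark of Ref.~\cite{SS}, for a gap of width $Y$, is \cite{FKM}
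\begin{equation}
\label{eq:primary}
\Sigma_{\rm prim}=\mathrm{Tr}\big[\mathrm H\,e^{-\xi\Gamma_{\rm gap}^\dagger}e^{-\xi\Gamma_{\rm gap}}\big],
\qquad
\Gamma_{\rm gap}=\tfrac12Y(T_1+T_3)^2+i\pi G+\tfrac14\rho\,(T_3^2+T_4^2),
\end{equation}
where $\rho$ describes the edges of the jets. It assumes that radiation outside the gap cancels. We use instead the $k_t$-ordered evolution of Refs.~\cite{FKS1,FKS2,AM}, in which that radiation is kept and every emitted gluon radiates in turn.

We regulate this evolution with an angular lattice. A direction is a point $z=e^{y+i\phi}$ of the plane, and the beams are at $x_1=0$ and $x_2=\infty$. The sites are $y\in h(\mathbb Z+\frac12)$, $\phi\in h\mathbb Z$, where $h\le1$ and $2\pi/h$ is an integer. Outgoing partons lie on sites. The gap is a fixed region at a positive distance from all the hard directions. We set $u_z=0$ for sites in the gap and $u_z=1$ otherwise.

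At scale $k_t$ a site is \emph{active} if it is within the kinematic limit $|y|\le y_0+\ln(Q/k_t)$. The constant $y_0\ge1$ is large enough to cover the jets and the gap. We write $\eta(\tau)$ for $h$ times the number of active rapidity values in one hemisphere, so that
\begin{equation}
\label{eq:eta}
0\le\eta-\ln(Q/k_t)\le y_0+1 .
\end{equation}
The growth of $\eta$ is the origin of the super-leading logarithms.

The eikonal factor for emission into an active site $z$ from direction $x$ is the real two-vector
\begin{equation}
\label{eq:K}
K_z(x)=\frac{h|z|}{\sqrt{2\pi}}\left[\frac{z-x}{|z-x|^2}-\Theta(|z|>1)\frac{z}{|z|^2}\right],
\end{equation}
whose components $K_{z\mu}$ refer to two linear polarisations. We set $K_z(z)=0$, and $K_z=0$ for inactive sites. The second term in equation (\ref{eq:K}) is a gauge choice, which makes each beam radiate only into its own hemisphere. Let $r_{xx'}=\sin(\theta_{xx'}/2)$ be the chordal distance between two directions. For active $z\ne x,x'$ one finds
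\begin{equation}
\label{eq:antenna}
w_z(x,x')\equiv|K_z(x)-K_z(x')|^2=\frac{\omega_z\,r_{xx'}^2}{r_{xz}^2\,r_{zx'}^2},
\qquad
|K_z(x)|^2\le\frac{2\omega_z}{r_{xz}^2},
\end{equation}
where $\omega_z=h^2/(8\pi\cosh^2y)$ is the lattice form of $d\Omega/8\pi$. Thus $w_z$ is the usual dipole antenna.

For partons in directions $\mathbf x=(x_1,\dots,x_m)$ the current and the anomalous dimension are
\begin{equation}
\label{eq:Gamma}
J^a_{z\mu}=\sum_{i=1}^mK_{z\mu}(x_i)\,T_i^a,
\qquad
\Gamma_\kappa=\tfrac12\sum_{z,\mu}J^a_{z\mu}J^a_{z\mu}+i\kappa G .
\end{equation}
Repeated colour indices are summed. The physical Coulomb strength is $\kappa=\pi$. By colour conservation, the Coulomb exchanges among all $m$ partons reduce to this one term, up to an overall phase \cite{FKS2,BNS}.

A \emph{history} is a list of emissions, each with a scale, a site and a polarisation. Its amplitude $\Psi_\kappa$ is built from $M$, starting at $\tau=\xi$ and ending at $\tau=0$. Between emissions we apply the ordered exponential of $-\int\Gamma_\kappa d\tau$. At an emission we apply $J^a_{z\mu}$ and add a gluon of colour $a$ at $z$ to the list of partons. The mean of a function $F$ of the history is
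\begin{equation}
\langle F\rangle_\kappa=(\Psi_\kappa,F\,\Psi_\kappa),
\end{equation}
where the scalar product sums over colours and sums and integrates over histories. The gap fraction $\Sigma_\kappa$ is the mean of the product of $u_z$ over all emissions. Our aim is to calculate $\Sigma\equiv\Sigma_\pi$.

By the \emph{logarithmic limit} we mean $\alpha\equiv\alpha_s(Q)\to0$ at fixed $\xi$ and fixed geometry, with a fixed or a one-loop running coupling. Except in Appendices \ref{app:finite} and \ref{app:algorithm}, the constants $C$ and $c$, and those implied by $O(\cdot)$, are independent of both $\alpha$ and $h$.

\section{Gaps between jets -- Random walk}
\label{sec:walk}

Here we recall the walk of Refs.~\cite{Weigert,HU1,HU2}, in a form that keeps the amplitude ($R$) and its conjugate ($L$) separate. It runs upwards in scale, from $\tau=0$ to $\xi$. All stochastic differentials are of It\^o type.

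Each site and each beam carries an SU($N_c$) matrix $U_x=g_x^{L\dagger}g_x^R$, where $g_x^A(0)=1$ and
\begin{equation}
\label{eq:g}
dg_x^A=g_x^A\Big[i\sum_{z,\mu}K_{z\mu}(x)\,t^a\,d\zeta^{A,a}_{z\mu}-\tfrac12C_F\sum_z|K_z(x)|^2d\tau\Big],\qquad A=L,R .
\end{equation}
The $\zeta^R$, and a second set $\zeta'$, are independent standard Brownian motions. The remaining noise is
\begin{equation}
\label{eq:noise}
d\zeta^{L,a}_{z\mu}=u_z\,\widetilde U_z^{ab}\,d\zeta^{R,b}_{z\mu}+\sqrt{1-u_z^2}\;d\zeta'^{\,a}_{z\mu},
\end{equation}
with the adjoint matrix defined by $Ut^bU^\dagger=t^a\widetilde U^{ab}$. Only finitely many sites are ever active, and the coefficients are smooth functions on a compact group, so the solution exists and is unique.

Since $\widetilde U_z$ is orthogonal, $\zeta^L$ is a continuous martingale with unit covariance. By L\'evy's theorem it is, taken on its own, also a standard Brownian motion. The veto and all non-global effects therefore reside in the correlation between the two noises.

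We will need one further property. Write $U_j=U_{x_j}$ for the hard partons, and let $f$ be a fixed polynomial in the entries of $U_1,\dots,U_n$ and their conjugates. The noises that drive the beams are
\begin{equation}
dB_j^{A,a}=\sum_{z,\mu}K_{z\mu}(x_j)\,d\zeta_{z\mu}^{A,a},
\qquad
dB_j^{A,a}\,dB_k^{A,b}=\delta_{jk}\delta^{ab}\,\eta\,d\tau,\qquad j,k=1,2 .
\end{equation}
They are large in the logarithmic limit, but $f$ nevertheless changes slowly. If $b_f\,d\tau$ is the drift of $f$, and $df\,dB_j^{R,a}=c_{f,j}^a\,d\tau$, then
\begin{equation}
\label{eq:slow}
\|b_f\|_2+\|c^a_{f,j}\|_2\le C\qquad\text{for }0\le\tau\le\xi,
\end{equation}
where $\|\cdot\|_q=(\E|\cdot|^q)^{1/q}$ and $\E$ is the average over the noise. This is a quantitative form of colour coherence, and is proved in Appendix \ref{app:coherence}.

\section{Modifications to the random walk}
\label{sec:walkmod}

The operator $e^{-i\pi Gd\tau}$ is not a product of colour rotations of partons 1 and 2, so it cannot be absorbed into $U_1$ and $U_2$. However, it acts on the same two partons at every multiplicity, a fact that also underlies the exponentiation in Ref.~\cite{NS}. We therefore introduce unitary matrices $W^A$ on the joint colour space of these two partons, with $W^A(0)=1$ and
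\begin{equation}
\label{eq:W}
dW^A=W^A\Big[i\sum_{j=1,2}T_j^a\,dB_j^{A,a}-\tfrac12\eta\,(C_1+C_2)\,d\tau-i\kappa_AG\,d\tau\Big],
\qquad V=W^{L\dagger}W^R .
\end{equation}
It will be useful to allow $\kappa_L\neq\kappa_R$. When both vanish, $V=U_1\otimes U_2$. Equations (\ref{eq:g}) and (\ref{eq:noise}) are left as they are.

We now show that this one change is sufficient. For any list of partons define
\begin{equation}
\cW^A_{\mathbf x}=W^A\otimes g^A_{x_3}\otimes\dots\otimes g^A_{x_m},
\qquad
\cO_{\mathbf x}=\cW_{\mathbf x}^{L\dagger}\cW_{\mathbf x}^R=V\otimes U_{x_3}\otimes\dots\otimes U_{x_m},
\end{equation}
with each factor in the representation of its parton. The It\^o product rule adds a drift $-\sum_zK_z(x_i)\cdot K_z(x_j)\,T_i\cdot T_j$ for each pair of partons in different factors. No such term is needed for the pair $(1,2)$, because $K_z(x_1)\cdot K_z(x_2)=0$. The drifts complete the square in equation (\ref{eq:Gamma}), giving
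\begin{equation}
d\cW^A_{\mathbf x}=\cW^A_{\mathbf x}\Big[i\sum_{z,\mu}J^a_{z\mu}\,d\zeta^{A,a}_{z\mu}-\Gamma_{\kappa_A}d\tau\Big].
\end{equation}
Next we apply the product rule to $\cO_{\mathbf x}$, using $d\zeta^{L,a}_{z\mu}d\zeta^{R,b}_{z\mu}=u_z\widetilde U_z^{ab}d\tau$. The product $\cO_{\mathbf x}\widetilde U_z^{ab}$ is the $ab$ component of $\cO_{\mathbf xz}$, the operator with one more gluon at $z$. Hence $S_{\mathbf x}=\E\,\cO_{\mathbf x}$ obeys
\begin{equation}
\label{eq:hierarchy}
\frac{dS_{\mathbf x}}{d\tau}=-\Gamma_{\kappa_L}^\dagger S_{\mathbf x}-S_{\mathbf x}\Gamma_{\kappa_R}+\sum_{z,\mu}u_z\,J^a_{z\mu}\,S^{ab}_{\mathbf xz}\,J^b_{z\mu},
\qquad S_{\mathbf x}(0)=1 .
\end{equation}

We integrate the first two terms with ordered exponentials, and iterate the resulting integral equation $k$ times. In $\langle M|S(\xi)|M\rangle$ this produces exactly the histories of section two with fewer than $k$ emissions, and a remainder. The remainder is an operator $S$ between two amplitudes stopped at their $k$th emission. As an average of unitary matrices, $S$ has operator norm at most one. By the Cauchy--Schwarz inequality the remainder is at most $[P_k(\kappa_L)P_k(\kappa_R)]^{1/2}$, where $P_k$ is the probability of reaching a $k$th emission without any veto. We show in Appendix \ref{app:finite} that $P_k\to0$. Therefore
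\begin{equation}
\label{eq:master}
\Big(\Psi_{\kappa_L},\prod_{\rm emissions}\!\!u_z\;\Psi_{\kappa_R}\Big)=\E\,\langle M|\,V\otimes U_3\otimes\dots\otimes U_n\,|M\rangle\Big|_{\tau=\xi}.
\end{equation}
The derivation holds equally for any piecewise continuous weights $0\le u_z(\tau)\le1$.

\section{Modifications to the analytical calculation}
\label{sec:analyticalmod}

In equation (\ref{eq:primary}) the Coulomb phase builds up coherently over the whole evolution. In equation (\ref{eq:W}) it competes with rapid and independent colour rotations of the two beams, which tend to average $G$ to zero, much as in motional narrowing \cite{Anderson}. In this section we first bound what survives, and then calculate its leading part. The integration by parts that we use is a standard device of stochastic averaging \cite{PSV}.

The rotations damp operators on the incoming colour space through $\eta\cD$, where
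\begin{equation}
\cD X=\tfrac12\sum_{j=1,2}\big[T_j^a,[T_j^a,X]\big],
\qquad
\cD\,(T_1^aT_2^b)=N_c\,T_1^aT_2^b .
\end{equation}
The map $\cD$ is self-adjoint and non-negative. By Schur's lemma it annihilates only multiples of the identity. We define
\begin{equation}
\label{eq:delta}
\Phi(\tau',\tau)=\exp\Big(-N_c\int_{\tau'}^{\tau}\eta\Big),
\qquad
\delta(\tau)=\int_{0<\tau'<\tau''<\tau}\!\!\Phi(\tau',\tau'')\,d\tau'd\tau'',
\qquad \delta=\delta(\xi).
\end{equation}
Appendix \ref{app:integrals} shows that in the logarithmic limit
\begin{gather}
\label{eq:deltaasym}
\delta=\frac{\alpha}{\pi N_c}\ln\frac1\alpha+O(\alpha),\\
\label{eq:integrals}
\int_0^\tau\Phi(\tau',\tau)^c\,d\tau'=O(\sqrt\alpha),
\qquad
\int_{0<\tau'<\tau<\xi}\!\!(\xi-\tau')\,\Phi(\tau',\tau)\,d\tau'd\tau=O(\alpha),
\end{gather}
for any fixed $c>0$.

Let $W_k$ be the coefficient of $\kappa_A^k$ in either of the matrices $W^A$. We will show that, for any unit vector $\psi_0$,
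\begin{equation}
\label{eq:Wk}
\|W_k(\tau)\psi_0\|_2\le\big[4C_1C_2\,\delta(\tau)\big]^{k/2},
\qquad
\|W_k(\tau)\psi_0\|_4\le\big[9C_1C_2\,\delta(\tau)\big]^{k/2}.
\end{equation}
Each $W^A$ is driven by Brownian motions with independent increments. Without changing the distribution of $W^A(\tau)$ we may therefore build it in the reversed time $v=\tau-\tau'$, multiplying on the left. Write the reversed solution as $g\Omega$, where $g$ is the unitary solution for $\kappa=0$, and expand $\Omega\psi_0=\sum_k\kappa^k\psi_k$. With $\widehat G=g^\dagger Gg$ and $\gamma=N_c\eta$,
\begin{equation}
d\psi_k=-i\widehat G\psi_{k-1}\,dv,
\qquad
d\widehat G=dZ-\gamma\,\widehat G\,dv,
\qquad
dZ=i\sum_jg^\dagger[G,T_j^a]\,g\;dB_j^a .
\end{equation}
The Cauchy--Schwarz inequality gives $G^2\le C_1C_2$. Also $[G,T_j^a]=\pm if^{abc}T_1^bT_2^c$, and $f^{abc}$, as a matrix with indices $a$ and $(bc)$, has norm $\sqrt{N_c}$. For any vector $\psi$, the quadratic variation of $dZ\,\psi$ is thus at most $2\gamma\,C_1C_2|\psi|^2dv$.

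Now let $\theta(v)=\int_v^\tau dv'\exp(-\int_v^{v'}\gamma)$. It obeys $\theta'=\gamma\theta-1$ and $\theta(\tau)=0$, from which
\begin{equation}
\label{eq:theta}
\int_0^\tau\theta\,dv=\delta(\tau),
\qquad
\theta(0)^2+2\int_0^\tau\gamma\,\theta^2dv=2\delta(\tau),
\qquad
\widehat G\,dv=\theta\,dZ-d(\theta\widehat G).
\end{equation}
Inserting the last relation and integrating by parts gives, with $\psi_{-1}=0$,
\begin{equation}
\label{eq:parts}
i\psi_k(\tau)=\theta(0)\,G\,\psi_{k-1}(0)+\int_0^\tau\theta\,dZ\,\psi_{k-1}-i\int_0^\tau\theta\,\widehat G^2\psi_{k-2}\,dv .
\end{equation}
The first two terms are the end value of a martingale. For a vector martingale $\mathcal M$ with quadratic variation $\sigma^2dv$, It\^o's formula and H\"older's inequality give $d\|\mathcal M\|_q^2\le(q-1)\|\sigma\|_q^2\,dv$ for $q\ge2$. The same argument applies at every earlier end point, where the integral of the corresponding $\theta$ is smaller. So $a_k=\sup_v\|\psi_k(v)\|_q$ satisfies
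\begin{equation}
a_k\le\sqrt{2(q-1)\,C_1C_2\,\delta(\tau)}\;a_{k-1}+C_1C_2\,\delta(\tau)\,a_{k-2},\qquad a_0=1,\quad a_{-1}=0 .
\end{equation}
Since $2\sqrt2+1<4$ and $3\sqrt6+1<9$, equation (\ref{eq:Wk}) follows by induction.

To transfer this bound to the amplitudes, set all $u_z=1$ in equation (\ref{eq:master}). The solution of the walk is then $U_x=1$ and $\zeta^L=\zeta^R$, so
\begin{equation}
(\Psi_{\kappa'},\Psi_\kappa)=\E\,\big\langle W_{(\kappa')}M\big|W_{(\kappa)}M\big\rangle ,
\end{equation}
where $W_{(\kappa)}$ is $W^R(\xi)$ at strength $\kappa$. The map $W_{(\kappa)}M\mapsto\Psi_\kappa$ therefore extends to a linear isometry. The Dyson series for $W_{(\kappa)}$ converges for all $\kappa$, because $G$ is bounded. It follows that $\Psi_\kappa=\sum_k\kappa^k\Psi^{(k)}$ converges in norm, with $\|\Psi^{(k)}\|=\|W_kM\|_2$. For any $|F|\le1$, the term of $\langle F\rangle_\pi$ with $k$ Coulomb exchanges is then bounded by
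\begin{equation}
\label{eq:series}
\pi^k\Big|\sum_{l=0}^k(\Psi^{(l)},F\,\Psi^{(k-l)})\Big|\le(k+1)\,\nu^k,
\qquad
\nu=2\pi\sqrt{C_1C_2\,\delta}.
\end{equation}

For real H the odd terms vanish. Indeed, the $K_{z\mu}$ are real, and by the Fierz identity the emission operator and all $T_i\cdot T_j$ have real colour flow components. For real $M$, complex conjugation thus maps $\Psi_\kappa$ to $\Psi_{-\kappa}$, and the probability of each history is even in $\kappa$. In the logarithmic limit we conclude that
\begin{equation}
\label{eq:second}
\Sigma=\Sigma_0+\pi^2\,\Sigma^{(2)}+O(\delta^2),
\end{equation}
where $\Sigma^{(2)}$ is the coefficient of $\kappa^2$ in $\Sigma_\kappa$. It still contains all orders in wide-angle radiation.

We now calculate $\Sigma^{(2)}$. We restore the veto, take $\kappa_L=\kappa_R=\kappa$, and define
\begin{equation}
U=U_1\otimes U_2,\qquad X=U^\dagger V=\sum_k\kappa^kX_k,\qquad G_U=U^\dagger GU,\qquad \Delta=G_U-G .
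\end{equation}
With $\cO_0=U_1\otimes\dots\otimes U_n$ we have $\Sigma^{(2)}=\E\langle M|\cO_0X_2|M\rangle$ at $\tau=\xi$. Equation (\ref{eq:Wk}) and H\"older's inequality give
\begin{equation}
\label{eq:Xk}
X_0=1,\qquad\|X_1(\tau)\|_2\le C\sqrt{\delta(\tau)},\qquad\|X_2(\tau)\|_2\le C\,\delta(\tau).
\end{equation}

To find the evolution of $X$, let $g^A=g^A_{x_1}\otimes g^A_{x_2}$ and $\Xi=g^LW^{L\dagger}W^Rg^{R\dagger}$, so that $X=g^{R\dagger}\,\Xi\,g^R$. The noise cancels in each product $W^Ag^{A\dagger}$, which leaves
\begin{equation}
d\Xi=i\kappa\,\big(g^LGg^{L\dagger}\,\Xi-\Xi\,g^RGg^{R\dagger}\big)\,d\tau .
\end{equation}
This shows that $X_1$ is a linear combination of the $T_1^aT_2^b$, and that
\begin{equation}
\label{eq:dX}
dX_k=i\sum_j[X_k,T_j^a]\,dB_j^{R,a}-\eta\,\cD X_k\,d\tau+i\,(G_UX_{k-1}-X_{k-1}G)\,d\tau .
\end{equation}
Multiply by a polynomial $f$ of the hard Wilson lines and average. The terms that contain the drift of $f$, or its covariation with $B^R$, are bounded by equations (\ref{eq:slow}) and (\ref{eq:Xk}). For $k=1,2$ we obtain
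\begin{equation}
\label{eq:average}
\frac{d}{d\tau}\E[fX_k]=-\eta\,\cD\,\E[fX_k]+i\,\E\big[f\,(G_UX_{k-1}-X_{k-1}G)\big]+O(\delta^{k/2}).
\end{equation}
For $k=1$ we can replace $\cD$ by $N_c$, so
\begin{equation}
\label{eq:X1}
\E[fX_1](\tau)=\int_0^\tau d\tau'\,\Phi(\tau',\tau)\Big\{i\,\E[f\Delta](\tau')+O(\sqrt\delta)\Big\}.
\end{equation}
By equation (\ref{eq:integrals}) this is $O(\sqrt\alpha)$. The entries of $fG_U$ are again polynomials, so the source terms in equation (\ref{eq:average}) for $k=2$ are $O(\sqrt\alpha)$. On traceless matrices $\cD$ is strictly positive, and a second use of equation (\ref{eq:integrals}) shows that the traceless part of $\E[fX_2]$ is $O(\alpha)$.

Only the trace remains. Let $\ntr$ be the trace divided by the dimension, and put $\chi=\ntr X_2$ and $o=\langle M|\cO_0|M\rangle$. Taking for $f$ the entries of $\cO_0$, we have shown that $\Sigma^{(2)}=\E[o\chi](\xi)+O(\alpha)$. The commutators in equation (\ref{eq:dX}) are traceless, so $d\chi=i\,\ntr(\Delta X_1)\,d\tau$ contains no noise. Using equation (\ref{eq:X1}) for the entries of $o\Delta$,
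\begin{equation}
\frac{d}{d\tau}\E[o\chi]=-\int_0^\tau d\tau'\,\Phi(\tau',\tau)\Big\{\E\big[o\,\ntr\Delta^2\big](\tau')+O(\sqrt\delta)\Big\}+\E[b_o\,\chi].
\end{equation}
We integrate this over $\tau$. The $O(\sqrt\delta)$ term gives $O(\delta^{3/2})$. The last term is $O(\delta(\tau))$, and $\int\delta(\tau)\,d\tau$ is bounded by the second integral in equation (\ref{eq:integrals}). By equation (\ref{eq:slow}), moving the argument of $\E[o\,\ntr\Delta^2]$ from $\tau'$ to $\xi$ costs $O(\xi-\tau')$, which leads to the same integral. All three errors are $O(\alpha)$, and so
\begin{equation}
\label{eq:Sigma2}
\Sigma^{(2)}=-\delta\;\E\big[o\,\ntr\Delta^2\big](\xi)+O(\alpha).
\end{equation}

Finally, $G_U=\widetilde U_1^{ab}\widetilde U_2^{ac}\,T_1^bT_2^c$ and $\ntr(T_j^aT_j^b)=\delta^{ab}C_j/d_A$, which give
\begin{equation}
\label{eq:trace}
\ntr\Delta^2=\frac{2C_1C_2}{d_A}\Big(1-\frac1{d_A}\widetilde U_1^{ab}\widetilde U_2^{ab}\Big).
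\end{equation}
The quantity $\widetilde U_1^{ab}\widetilde U_2^{ab}/d_A$ is the expectation value of $\widetilde U_1\otimes\widetilde U_2$ in the normalised singlet state of two gluons. By equation (\ref{eq:master}) at $\kappa=0$, its average with $o$ is itself a gap fraction,
\begin{equation}
\label{eq:gg}
\frac1{d_A}\E\big[o\,\widetilde U_1^{ab}\widetilde U_2^{ab}\big](\xi)=\Sigma_0^{gg}.
\end{equation}
It belongs to the original hard process together with a singlet pair of gluons, one along each beam, evolved without Coulomb exchanges.

\section{Results}
\label{sec:results}

We have established three statements about the evolution of section two. They hold for any $N_c\ge2$, any incoming partons and any lattice spacing $h\le1$.

\medskip\noindent
{\bf 1. Exact random walk.} For any hard matrix and any value of the coupling,
\begin{equation}
\label{eq:result1}
\Sigma=\E\;\mathrm{Re}\,\mathrm{Tr}\big[\mathrm H\;V\otimes U_3\otimes\dots\otimes U_n\big]_{\tau=\xi},
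\end{equation}
where the matrices follow equations (\ref{eq:g}), (\ref{eq:noise}) and (\ref{eq:W}) with $\kappa_L=\kappa_R=\pi$. The averaged quantity lies in $[-1,1]$.

\medskip
This is equation (\ref{eq:master}), and the bound holds because the matrices are unitary. The standard error from $N$ independent walks is therefore at most $1/\sqrt N$, however many emissions and Coulomb exchanges contribute. This is an absolute error, so small gap fractions still need more walks. For $N_c=3$ the matrix $V$ has dimension 9, 24 or 64 for $qq$, $qg$ or $gg$ initial states. It does not act back on the lattice, so one walk of the $U_x$ serves all channels, with and without Coulomb gluons. The mixing into singlet exchange that is missing from the shower of Ref.~\cite{SS} is included in full.

\medskip\noindent
{\bf 2. Bound for all observables.} For any function $F$ of the history with $|F|\le1$, the term with $k$ Coulomb exchanges is at most $(k+1)\nu^k$, where $\nu=2\pi\sqrt{C_1C_2\delta}$. Moreover
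\begin{equation}
\label{eq:result2}
\big|\langle F\rangle_\pi-\langle F\rangle_0\big|\le
\begin{cases}
6\nu&\text{for any H},\\
8\nu^2&\text{for real H}.
\end{cases}
\end{equation}
In the logarithmic limit $\nu^2=(4\pi C_1C_2/N_c)\,\alpha\ln(1/\alpha)+O(\alpha)$.

\medskip
To obtain the first line, sum equation (\ref{eq:series}) over $k\ge1$ when $\nu\le\frac13$. For the second, sum over even $k\ge2$ when $\nu\le\frac12$. For larger $\nu$ both lines follow from the trivial bound of 2. The suppression of higher Coulomb exchanges, found in Ref.~\cite{Boer} for one wide-angle gluon, thus holds for the whole distribution of events. The bound is again absolute. It allows large relative effects in regions that are strongly Sudakov suppressed.

Equation (\ref{eq:result2}) changes the status of the benchmark (\ref{eq:primary}). That formula depends on the coupling only through $\xi$, so its Coulomb terms stay finite in the logarithmic limit. In the complete evolution they vanish in that limit: the sum of the super-leading logarithms cancels them.

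\medskip\noindent
{\bf 3. The leading Coulomb effect.} For real H, in the logarithmic limit and uniformly in $h$,
\begin{equation}
\label{eq:result3}
\Sigma=(1-p)\,\Sigma_0+p\,\Sigma_0^{gg}+O(\alpha),
\qquad
p=\frac{2\pi C_1C_2}{N_c(N_c^2-1)}\,\alpha\ln\frac1\alpha .
\end{equation}

\medskip
This follows from equations (\ref{eq:deltaasym}), (\ref{eq:second}) and (\ref{eq:Sigma2})--(\ref{eq:gg}). For $N_c=3$ the coefficient of $\alpha\ln(1/\alpha)$ in $p$ is $4\pi/27$, $\pi/3$ and $3\pi/4$ for $qq$, $qg$ and $gg$ initial states. It does not depend on the final state, on the gap or on $\xi$.

Equation (\ref{eq:result3}) can be read as a rule for a simulation. Suppose that an algorithm gives correct gap fractions in the absence of Coulomb gluons. With probability $p$, add two radiating gluons along the beams, colour connected only to each other, before the evolution starts. The algorithm then accounts for every Coulomb and super-leading contribution to the gap fraction that is larger than $O(\alpha)$.

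We can check the result against the known series by expanding to first order in wide-angle radiation. For a rapidity interval of width $Y$ we have $\Sigma_0-\Sigma_0^{gg}=N_c\xi Y+\dots$, so at fixed coupling
\begin{equation}
\label{eq:check}
\Sigma-\Sigma_0\simeq-\frac{4C_1C_2}{N_c^2-1}\,\alpha^2LY\ln\frac1\alpha .
\end{equation}
Here $\ln(1/\alpha)$ may be replaced by $\ln(\alpha L^2)$. For two quarks the colour factor is $2C_F/N_c$. This agrees with the limit of large $\alpha L^2$ of the two-exchange term in equations (3.12)--(3.16) of Ref.~\cite{Boer}. At large $N_c$ the colour factor is 1 for $qq$, for both octet and singlet exchange, and 2 for $qg$. These values agree with the same limit of equations (A.9) and (B.2) of Ref.~\cite{Schalch}.

Beyond first order, equation (\ref{eq:result3}) supplies the mixed terms that the prescriptions of Ref.~\cite{VBF} have to model. Those prescriptions use the correction (\ref{eq:check}), which is linear in $\xi Y$, either additively or as a relative factor. The true leading correction never exceeds $p$ in magnitude. If one also makes the usual large $N_c$ factorisation of colour singlets, then $\Sigma_0^{gg}\simeq\Sigma_0P_{12}^2$, where $P_{12}$ is the gap probability of a dipole joining the beams \cite{BMS}. The correction factor in that approximation is $1-p\,(1-P_{12}^2)$, which saturates at $1-p$.

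\section{Conclusion}
\label{sec:conclusion}

The gap fraction with exact colour and Coulomb gluons can be obtained from a Markov process with ordinary probabilities and a bounded estimator. The only addition needed to the known random walk is one unitary matrix for the incoming partons. The same representation shows that radiation along the beams averages the Coulomb phases away in the logarithmic limit, and that the leading remnant acts on the veto like an extra pair of gluons.

These are statements about $k_t$-ordered soft gluon evolution. That evolution omits recoil, hard collinear splitting, higher-order kernels and the Glauber contributions at the veto scale of Ref.~\cite{BHJNS}. Our estimates are uniform in the lattice spacing and so pass to any continuum limit, but we have not proved that this limit exists. The gap is held fixed, so the high-energy limit $Y\to\infty$ is not covered. The random walk computes veto cross sections and generating functionals, and does not produce events that could be hadronized.

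We have not carried out a numerical study. For $\alpha_s\simeq0.1$ the parameter $\nu$ is not small and $\ln(1/\alpha_s)$ is not large. Predictions for the LHC should therefore be based on the exact formula (\ref{eq:result1}), for which equation (\ref{eq:result3}) provides an all-orders test at small coupling.

\appendix

\section{Finite multiplicity}
\label{app:finite}

We show that $P_k\to0$ on a fixed lattice. The emission rate from $m$ partons can be of order $m^2$, so an argument is needed. We use a Lyapunov operator, in the spirit of Ref.~\cite{CF}.

Let $I_x^a$ be the total colour charge of the partons in direction $x$, with partons 1 and 2 each counted as a separate direction. Define $\cN=m+\sum_xI_x^2$. Without a veto, the mean of an operator $A$ changes, as the scale is lowered, at a rate given by the mean of
\begin{equation}
\mathcal LA=\sum_{z,\mu}J^a_{z\mu}A^{ab}_{\mathbf xz}J^b_{z\mu}-\Gamma_\kappa^\dagger A_{\mathbf x}-A_{\mathbf x}\Gamma_\kappa .
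\end{equation}
Clearly $\mathcal Lm=\sum J^a_{z\mu}J^a_{z\mu}$. The operator $G$ commutes with every $I_x^2$, and adding a gluon at $x$ changes $I_x^2$ by $N_c\delta^{ab}-2if^{cab}I_x^c$. Therefore
\begin{equation}
\mathcal LI_x^2=-\tfrac12\sum_{z,\mu}\big[J^a_{z\mu},[J^a_{z\mu},I_x^2]\big]+\sum_\mu\big(N_cJ^a_{x\mu}J^a_{x\mu}-2if^{cab}J^a_{x\mu}I_x^cJ^b_{x\mu}\big),
\end{equation}
where the second sum is absent for the beams. The currents are linear in the charges, so the double commutator is quadratic in them. So is the last term, because
\begin{equation}
f^{cab}J^aI^cJ^b=f^{cab}[J^a,I^c]J^b+\tfrac12f^{cab}I^c[J^a,J^b].
\end{equation}
Thus $\mathcal L\cN$ is a Hermitian quadratic form in finitely many charges, with bounded coefficients that do not depend on $m$. It follows that $\mathcal L\cN\le C\cN$.

Now stop the evolution at the $k$th emission. The stopped evolution is finite-dimensional and preserves positivity and total probability. By Gronwall's inequality the mean of $\cN$ is at most $e^{C\xi}\langle M|\cN|M\rangle$. Since $\cN\ge k$ on the stopped states, $P_k\le e^{C\xi}\langle M|\cN|M\rangle/k$.

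\section{Coherence}
\label{app:coherence}

Here we prove equation (\ref{eq:slow}). We first bound two lattice sums, and then show that Wilson lines in nearby directions stay close.

The $h\times h$ cell around a site $z$ has a solid angle comparable to $\omega_z$. Its diameter is at most $Cr_{xz}$ for any other site or beam $x$. Hence the sum of $\omega_z$ over $0<r_{xz}\le r$ is at most $Cr^2$. Summing over shells whose radii differ by factors of two gives
\begin{equation}
\label{eq:sums}
\sum_{0<r_{xz}\le r}\omega_z\,r_{xz}^{-3/2}\le C\sqrt r,
\qquad
\sum_{r_{xz}>r}\omega_z\,r_{xz}^{-3}\le\frac Cr .
\end{equation}
If $z$ is at least as close to $x$ as to $x'$, then $r_{zx'}\ge\max(r_{xz},\frac12r_{xx'})$. Using equation (\ref{eq:sums}) with $r=r_{xx'}$, and then exchanging $x$ and $x'$, we find
\begin{equation}
\label{eq:kernel}
\sum_zw_z(x,x')\sqrt{r_{xz}r_{zx'}}\le C\,r_{xx'} .
\end{equation}

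Next, regard the $U_x$ as unit vectors with scalar product $s_{xx'}=\mathrm{tr}(U_x^\dagger U_{x'})/N_c$. In the corresponding norm let
\begin{equation}
D_{xx'}^2=\E|U_x-U_{x'}|^2=2-2\,\mathrm{Re}\,\E\,s_{xx'}\le4 .
\end{equation}
Equations (\ref{eq:g}) and (\ref{eq:noise}), with the Fierz identity, give the familiar dipole equation \cite{Balitsky,Weigert}
\begin{equation}
\frac{dD_{xx'}^2}{d\tau}=\sum_zw_z(x,x')\,\mathrm{Re}\,\E\Big[N_cu_z\,(s_{xx'}-s_{xz}s_{zx'})+2C_F(1-u_z)\,s_{xx'}\Big].
\end{equation}
The combination $s_{xx'}-s_{xz}s_{zx'}$ is the scalar product of the parts of $U_x$ and $U_{x'}$ orthogonal to $U_z$. Its modulus is therefore at most $|U_x-U_z|\,|U_{x'}-U_z|$, and
\begin{equation}
\label{eq:Dineq}
\frac{dD_{xx'}^2}{d\tau}\le N_c\sum_zw_z(x,x')\big[u_zD_{xz}D_{x'z}+1-u_z\big].
\end{equation}

Let $b_x\le1$ be the chordal distance from $x$ to the gap, and define
\begin{equation}
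A(\tau)=\max\Big\{8,\ \max_{x\neq x'}\frac{b_xD_{xx'}^2}{r_{xx'}}\Big\},
\end{equation}
where $x$ and $x'$ run over the beams and the sites active at $\tau=0$. Pairs with $r_{xx'}\ge b_x/2$ give a ratio of at most 8. For the other pairs $b_{x'}\ge b_x/2>0$, and the square bracket in equation (\ref{eq:Dineq}) is at most
\begin{equation}
A\sqrt{\frac{r_{xz}\,r_{zx'}}{b_x\,b_{x'}}}.
\end{equation}
For $z$ outside the gap this follows from the definition of $A$. For $z$ inside, it follows from $r_{xz}\ge b_x$ and $r_{zx'}\ge b_{x'}$. Equation (\ref{eq:kernel}) now gives $dD^2_{xx'}/d\tau\le CA\,r_{xx'}/b_x$ for these pairs. Since $D=0$ initially, $A(\tau)\le8+C\int_0^\tau A$, and so $A\le8e^{C\xi}$.

For a hard parton $j$, put $\epsilon_{zj}=|U_z-U_j|$ if $z$ is outside the gap and $\epsilon_{zj}=1$ if it is inside. The hard directions are at a fixed distance from the gap, so in both cases
\begin{equation}
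\|\epsilon_{zj}\|_2\le C\sqrt{r_{x_jz}}.
\end{equation}
The Wilson line obeys
\begin{equation}
dU_j=i\sum_{z,\mu}K_{z\mu}(x_j)\big(U_jt^ad\zeta^{R,a}_{z\mu}-t^aU_j\,d\zeta^{L,a}_{z\mu}\big)
+\sum_z|K_z(x_j)|^2\big(u_z\,U_zt^aU_z^\dagger U_jt^a-C_FU_j\big)d\tau .
\end{equation}
Both brackets vanish when $u_z=1$ and $U_z=U_j$, so their coefficients are $O(\epsilon_{zj})$. The derivatives of $f$ are bounded on the group, and $\epsilon_{zj}\le2$. By It\^o's formula, $|b_f|$ and $|c^a_{f,j}|$ are then at most
\begin{equation}
C\sum_{i,l=1}^n\sum_z|K_z(x_i)|\,|K_z(x_l)|\,\epsilon_{zl}.
\end{equation}
By equation (\ref{eq:antenna}), each non-zero term has $\|\cdot\|_2$ norm at most
\begin{equation}
C\,\omega_z\,r_{x_iz}^{-1}\,r_{x_lz}^{-1/2}\le C\,\omega_z\big(r_{x_iz}^{-3/2}+r_{x_lz}^{-3/2}\big).
\end{equation}
The first sum in equation (\ref{eq:sums}) completes the proof. None of the constants depends on $h$ or on the number of active sites.

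\section{Scale integrals}
\label{app:integrals}

Let $s=\xi-\tau$ and $\ell=\ln(Q/k_t)$. For $\alpha_s(k_t)=\alpha/(1-2\beta\alpha\ell)$ we have $\ell=(1-e^{-\pi\beta s})/(2\beta\alpha)$, and a fixed coupling is the case $\beta\to0$. By equation (\ref{eq:eta}), for $0\le s\le\xi$,
\begin{equation}
\eta\ge\frac{cs}\alpha,\qquad\eta=\frac{\pi s}{2\alpha}+O\Big(1+\frac{s^2}\alpha\Big).
\end{equation}
With $v=\tau-\tau'$, the first relation gives $\Phi\le\exp[-c\,(sv+v^2)/\alpha]$. Hence
\begin{equation}
\label{eq:crude}
\int\Phi\,dv\le C\min\Big(\sqrt\alpha,\frac\alpha s\Big),\qquad\int v\,\Phi\,dv\le C\alpha,
\end{equation}
and the same holds for any positive power of $\Phi$. Since $\xi-\tau'=s+v$, this proves equation (\ref{eq:integrals}).

For $\delta=\int ds\int\Phi\,dv$, the regions $s<\sqrt\alpha$ and $s>\xi/2$ contribute $O(\alpha)$ by equation (\ref{eq:crude}). In between we use
\begin{equation}
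\Big|\Phi-e^{-\pi N_csv/2\alpha}\Big|\le C\Big(v+\frac{v^2+s^2v}{\alpha}\Big)e^{-csv/\alpha},
\end{equation}
which gives
\begin{equation}
\int_0^{\xi-s}\Phi\,dv=\frac{2\alpha}{\pi N_cs}+O\Big(\alpha+\frac{\alpha^2}{s^3}\Big).
\end{equation}
Integrating from $s=\sqrt\alpha$ to $\xi/2$ gives equation (\ref{eq:deltaasym}).

\section{Algorithm}
\label{app:algorithm}

Start at $\tau=0$ with $U_x=1$ and $V=1$. Each step of length $\varepsilon$ proceeds as follows.

\begin{enumerate}
\item For each active site, draw independent Gaussian numbers $\zeta^{R,a}_{z\mu}$ and $\zeta'^{\,a}_{z\mu}$ of mean zero and variance $\varepsilon$. Set $\zeta^L_z=\widetilde U_z\zeta_z^R$ outside the gap and $\zeta^L_z=\zeta'_z$ inside it.
\item Form $\varphi_x^{A,a}=\sum_{z,\mu}K_{z\mu}(x)\,\zeta^{A,a}_{z\mu}$ for each active site and each beam.
\item Update
\begin{align*}
U_x&\to e^{-it\cdot\varphi_x^L}\,U_x\,e^{it\cdot\varphi_x^R},\\
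V&\to e^{i\pi\varepsilon G}\,e^{-i(T_1\cdot\varphi^L_{x_1}+T_2\cdot\varphi^L_{x_2})}\;V\;e^{i(T_1\cdot\varphi^R_{x_1}+T_2\cdot\varphi^R_{x_2})}\,e^{-i\pi\varepsilon G}.
\end{align*}
\end{enumerate}
At $\tau=\xi$, record the trace in equation (\ref{eq:result1}).

The matrices stay unitary, so the bound on the variance holds for any $\varepsilon$. Steps should end wherever the set of active sites changes. Each step then reproduces the averages of smooth functions up to $O(\varepsilon^2)$, and the bias on a fixed lattice is $O(\varepsilon)$. The cost of a step is at most quadratic in the number of sites.

\end{document}
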